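\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\G}{\mathcal G}

\title{Reduced Divisors and Brill--Noether Theory of Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite graph of large genus $g$, with bounded valences and $O(g)$ vertices, we construct a divisor of rank at least $r$ and degree at most $g-g\sqrt{\log r}/r$, for every $r$ between a power of $\log g$ and $g^{1/3+\eta}$, where $\eta>0$. This is done by estimating how a reduced divisor changes when its base is modified, and by choosing the base according to the divisor which has to be subtracted. As a first application, Baker's Brill--Noether existence conjecture holds for all these graphs in this range of ranks. As a second application, in every large genus there is a pair $(r,d)$ with negative Brill--Noether number such that every trivalent graph carries a divisor of degree $d$ and rank at least $r$. This disproves Caporaso's conjecture on $3$-regular finite graphs and proves a conjecture of Leake and Ranganathan.
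\end{abstract}

\maketitle

\section{Introduction}

Brill--Noether general graphs exist in every genus, but the standard examples have long subdivided edges. The purpose of this paper is to show that, for bounded valences, subdivision cannot be avoided. Amini~\cite{Am} lets the base of a reduced divisor move and follows the resulting change cut by cut. After recalling the definitions and stating the results, we give in Section~\ref{sec:base} a loosely analogous estimate on finite graphs. We use it in Section~\ref{sec:exp} to construct special divisors on graphs with large cuts. Graphs with many short cycles are treated in Section~\ref{sec:cycles} by counting reduced divisors. In Section~\ref{sec:choice}, which deals with the graphs lying between these two extremes, we construct a single divisor adapted to many different bases. The proofs of the main theorem and of its applications are completed in Section~\ref{sec:proof}.

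\subsection{Divisors on graphs}
Unless otherwise stated, a graph $G$ is finite, connected and without loops, and it may have parallel edges. We write $V$ for its vertex set, $n=|V|$, and $g$ for its first Betti number. Logarithms are natural.

A \emph{divisor} is a function $D:V\to\mathbb Z$, and a \emph{real divisor} is a function $V\to\mathbb R$. For $X\subseteq V$ we put $D(X)=\sum_{v\in X}D(v)$, so that $\deg(D)=D(V)$. The Laplacian of $f:V\to\mathbb R$ is
\[\Delta f(v)=\sum_{\text{edges }vw}\bigl(f(v)-f(w)\bigr).\]
Two divisors are linearly equivalent if they differ by $\Delta f$ with $f$ integer valued. We have $\rk(D)\geq r$ if $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$. We refer to~\cite{BN} for the Riemann--Roch theorem.

The Brill--Noether number is $\rho(g,r,d)=g-(r+1)(g-d+r)$. The graph is \emph{Brill--Noether general} if it has no divisor of degree $d$ and rank at least $r\geq0$ with $\rho(g,r,d)<0$.

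\subsection{Three conjectures}
Baker~\cite[Conjecture 3.9]{Ba} conjectured that every graph has a divisor of degree $d$ and rank at least $r$ when $\rho\geq0$. The statement holds after a suitable subdivision~\cite{Ba,CM}, in genus at most five~\cite{AR}, and for some particular families listed in~\cite{Ma}. Manjunath~\cite{Ma} recently proved it up to a constant factor, near degree $g-1$, for several families of expanders and of random regular graphs.

In the other direction, Cools, Draisma, Payne and Robeva~\cite{CDPR} showed that suitably subdivided chains of loops are Brill--Noether general. Caporaso~\cite[Conjecture 6.6]{Ca} conjectured that, whenever $\rho(g,r,d)<0$, some $3$-regular graph of genus $g$ has no divisor of degree $d$ and rank at least $r$. She also proposed the graphs with the largest automorphism group as examples. Leake and Ranganathan~\cite{LR} found counterexamples to this second assertion, and conjectured that in large genus \emph{no} trivalent graph with largest automorphism group is Brill--Noether general. Jensen~\cite{Je} showed that the Heawood graph is special for all choices of edge lengths.

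\subsection{Results}
For an integer $k\geq3$, let $\G_k$ be the class of graphs with all valences at most $k$ and with $n\leq kg$. It contains every graph whose valences lie between $3$ and $k$.

\begin{theorem}\label{thm:main}
For every $k\geq3$ there are $\eta>0$ and $g_0$ with the following property. If $G\in\G_k$ has genus $g\geq g_0$, and if the integer $r$ satisfies
\[(\log g)^{1/\eta}\leq r\leq g^{1/3+\eta},\]
then $G$ has a divisor of rank at least $r$ and degree at most $g-\dfrac{g\sqrt{\log r}}{r}$.
\end{theorem}

\begin{corollary}\label{cor:baker}
For $G$ and $r$ as in Theorem~\ref{thm:main}, Baker's conjecture holds for every $d$.
\end{corollary}

\begin{corollary}\label{cor:cap}
Let $g$ be sufficiently large, $r=\lfloor g^{1/3}\rfloor$ and $d=\lfloor g-2g/r\rfloor$. Then $\rho(g,r,d)<-g$, and every trivalent graph of genus $g$, with or without loops, has a divisor of degree $d$ and rank at least $r$. Thus Caporaso's conjecture fails in every large genus, and the conjecture of Leake and Ranganathan holds.
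\end{corollary}

\begin{remark}
\begin{itemize}
\item[(1)] Corollary~\ref{cor:cap} concerns finite graphs which are themselves trivalent. If edge lengths may be chosen freely, trivalent Brill--Noether general metric graphs do exist: insert bridges in the chains of~\cite{CDPR}. A report of Nishinou~\cite{Ni} announces a proof of Caporaso's conjecture. We have not examined its argument; by Corollary~\ref{cor:cap}, a positive answer can only concern a version of the statement in which such a freedom is allowed.
\item[(2)] By~\cite{CDPR}, the bound on $n$ cannot simply be removed from Theorem~\ref{thm:main}. We do not settle Baker's conjecture in general, and in particular we say nothing about $r=1$.
\end{itemize}
\end{remark}

\section{Reduced Divisors with a Moving Base}\label{sec:base}

From now on all valences are at most $k$. For $X\subseteq V$, let $e(X)$ be the number of edges with both ends in $X$, and let $\partial X$ be the set of edges with exactly one end in $X$. For a real divisor $D$ put
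\[\chi_D(X)=D(X)+|X|-e(X).\]
A \emph{fractional orientation} $\xi$ attaches to the two ends of each edge two non-negative weights with sum one. Let $D_\xi(v)$ be the total weight at $v$, minus one. For ordinary orientations these divisors are studied in~\cite{BN,Bac}. We have $\deg(D_\xi)=g-1$ and
\begin{equation}\label{eq:orient}
\chi_{D_\xi}(X)=\sum_{a\in\partial X}\bigl(\text{weight of $a$ at its end in $X$}\bigr)\geq0 .
\end{equation}

Let $D$ be a divisor and $U\subseteq V$. By \emph{borrowing in $U$} we mean the following process. Start with $f=0$. As long as there is a vertex $v\in U$ with $(D+\Delta f)(v)<0$, choose one and increase $f(v)$ by one. At each stage we write $X_i=\{f\geq i\}$ for $i\geq1$.

The set $V\setminus X_1$ plays the role of a base which shrinks during the process. Indeed, in any non-empty $Y\subseteq X_1$, the vertex whose last move is the earliest has a coefficient smaller than its number of edges leaving $Y$. This is the condition on cuts which defines reduced divisors. The next lemma is its numerical form; the count goes back to Bj\"orner, Lov\'asz and Shor~\cite{BLS}.

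\begin{lemma}\label{lem:cut}
At every stage and for every $i\geq1$,
\[\sum_{vw\in\partial X_i}\bigl(|f(v)-f(w)|-1\bigr)\leq-\chi_D(X_i).\]
In particular $\chi_D(X_i)\leq0$. If some vertex never borrows, the process stops.
\end{lemma}

\begin{proof}
Just after its last move, a vertex $v\in X_i$ has coefficient at most $\val(v)-1$. Afterwards it gains nothing, and it loses at least one for each edge joining it to a vertex of $X_i$ whose last move is later. Hence
\[(D+\Delta f)(X_i)\leq\sum_{v\in X_i}(\val(v)-1)-e(X_i)=e(X_i)+|\partial X_i|-|X_i|.\]
The left hand side equals $D(X_i)+\sum_{vw\in\partial X_i}|f(v)-f(w)|$, which gives the inequality. All the terms of the sum in the statement are non-negative. Therefore the differences of $f$ along edges are bounded independently of the stage, and $f$ is bounded as long as it vanishes somewhere.
\end{proof}

We next show that a small uniform surplus of chips absorbs a bounded error on every edge, at a moderate cost.

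\begin{lemma}\label{lem:smooth}
Let $U\neq V$ and $0<s\leq1$. Suppose that $\chi_D(X)\geq s|X|-|\partial X|$ for all $X\subseteq U$. Then borrowing in $U$ ends with $f\leq1+(k/s)\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, $\sum_{vw\in\partial X_i}(|f(v)-f(w)|-2)\leq-s|X_i|$. So at least $s|X_i|$ edges of $\partial X_i$ have difference exactly one. Each of them has an end in $X_i\setminus X_{i+1}$, and so $|X_{i+1}|\leq(1-s/k)|X_i|$. It follows that $|X_i|\leq n\exp(-(i-1)s/k)$, which is less than one if $i>1+(k/s)\log n$.
\end{proof}

\section{Large Cuts and Special Divisors}\label{sec:exp}

\begin{definition}\label{def:robust}
Let $t\geq1$ be an integer. A fractional orientation $\xi$ and a function $\mu:V\to[0,k]$ form a \emph{$t$-robust pair} if $A=D_\xi-\mu$ is integer valued, $\mu(V)>t$, and
\[\chi_A(X)\geq\mu(X)\quad\text{for all $X\subseteq V$ with }\mu(X)\leq t+k.\]
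\end{definition}

Note that $\deg(A)=g-1-\mu(V)$.

\begin{lemma}\label{lem:robust}
Let $(\xi,\mu)$ be $t$-robust, let $E$ be effective of degree at most $t$, and let $U\subseteq V$. Starting from $A-E$, borrowing in $U$ stops, and the final function satisfies $|f(v)-f(w)|\leq t+1$ on every edge. In particular $\rk(A)\geq t$.
\end{lemma}

\begin{proof}
We claim that $\mu(X_1)\leq t$ at all stages. If this holds before a move, then $\mu(X_1)\leq t+k$ after it, and Lemma~\ref{lem:cut} gives $\mu(X_1)\leq\chi_A(X_1)\leq E(X_1)\leq t$. This proves the claim. As $\mu(V)>t$, some vertex never borrows and the process stops. The claim also gives $\chi_A(X_i)\geq0$ for all $i$, so that $-\chi_{A-E}(X_i)\leq t$. The bound on the differences follows from Lemma~\ref{lem:cut}. For the rank, take $U=V$.
\end{proof}

\subsection{Expanding sets}
Let $0<\delta\leq1$ and $S\geq1$. We call $W\subseteq V$ \emph{$(\delta,S)$-expanding} if $|W|>2S$ and every $X\subseteq W$ is joined to $W\setminus X$ by at least $\delta\min\{|X|,|W\setminus X|,S\}$ edges. The following is a variant of the standard expander decomposition.

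\begin{lemma}\label{lem:decomp}
There is a partition of $V$ into blocks, each of which is $(\delta,S)$-expanding or has at most $2S$ vertices, with at most $2\delta n$ edges between different blocks.
\end{lemma}

\begin{proof}
Start with the single block $V$. While some block with more than $2S$ vertices is not expanding, split it along a set violating the definition. If one of the two parts has at most $2S$ vertices, it is never split again, and the number of edges cut is at most $\delta$ times its size. These splits cut at most $\delta n$ edges in all. The sets of size larger than $2S$ which occur form a rooted tree under inclusion, with at most $n/(2S)$ leaves. The remaining splits are the nodes of this tree with two children, so there are at most $n/(2S)$ of them. Each cuts at most $\delta S$ edges.
\end{proof}

\subsection{Construction of robust pairs}

\begin{proposition}\label{prop:exp}
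Let $S=256(t+k)/\delta$, and let $W\neq\emptyset$ be a disjoint union of $(\delta,S)$-expanding sets. Then $G$ has a $t$-robust pair with $\mu(V)\geq\delta|W|/256$.
\end{proposition}

We need a rounding lemma. Its proof adapts Jaeger's proof of the $8$-flow theorem~\cite{Ja}; compare the notion of group connectivity in~\cite{JLPT}.

\begin{lemma}\label{lem:flow}
Let $H$ be a $3$-edge-connected graph and $\mu$ a real divisor on $H$ of integer degree. There is a fractional orientation $\xi$ of $H$, with all weights at least $1/64$, such that $D_\xi-\mu$ is integer valued.
\end{lemma}

\begin{proof}
Orient the edges arbitrarily. Since $\deg(\mu)\in\mathbb Z$, there is a real flow $x$ on the edges whose net inflow at each vertex $v$ is congruent to $\mu(v)$ modulo $\mathbb Z$. Adding a circulation preserves this property. Write $\|\cdot\|$ for the distance to $\mathbb Z$. It suffices to achieve $\|x_a\|\geq1/64$ for all edges $a$, because we can then give the head of $a$ the fractional part of $x_a$ as its weight.

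By the theorem of Nash-Williams and Tutte, a $6$-edge-connected graph has three edge-disjoint spanning trees. Applying this to $H$ with all edges doubled, we get spanning trees $\tau_1,\tau_2,\tau_3$ of $H$ with no edge common to all three. For $i=1,2,3$ in turn, let $F$ be the set of edges $a\notin\tau_i$ with $\|x_a\|<4^{-i}$. Complete $F$ by edges of $\tau_i$ to a subgraph with even valences, and add to $x$ a circulation with values $\pm2\cdot4^{-i}$ on this subgraph and zero elsewhere. After step $i$, all the edges outside $\tau_i$ satisfy $\|x_a\|\geq4^{-i}$. At the end, the edges outside $\tau_1$, $\tau_2$, $\tau_3$ satisfy the lower bounds $\frac14-\frac18-\frac1{32}$, $\frac1{16}-\frac1{32}$ and $\frac1{64}$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $W_i$ be one of the expanding sets. We first work in the induced subgraph on $W_i$, which is connected. Call a non-empty connected set $X\subset W_i$ an \emph{appendage} if $|X|\leq S$ and at most two edges join $X$ to $W_i\setminus X$. By expansion, $|X|\leq2/\delta$.

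If two appendages $X,Y$ meet or are adjacent, their union is an appendage. Indeed, it is connected and has at most $4/\delta\leq S$ vertices. The bound on its edges is clear if $X$ and $Y$ are nested, or disjoint and adjacent. Otherwise $X\cap Y$ is joined both to $X\setminus Y$ and to $Y\setminus X$, and the bound follows from the submodularity of cuts. Thus the maximal appendages are pairwise disjoint and non-adjacent. Let $Q_i$ be the complement of their union in $W_i$. It is non-empty, and each maximal appendage is attached to $Q_i$ by one or two edges.

Define $\pi:W_i\to Q_i$ as the identity on $Q_i$, sending each maximal appendage to one of its neighbors. Put $w(z)=|\pi^{-1}(z)|$, so that $w(z)\leq1+2k/\delta\leq3k/\delta$. Let $H_i$ be the subgraph induced on $Q_i$, together with one new edge $zz'$ for each maximal appendage attached to two distinct vertices $z,z'$. The edges of $H_i$ are represented by edge-disjoint paths in $W_i$. For $Y\subseteq Q_i$, the number of edges of $H_i$ leaving $Y$ equals the number of edges between $\pi^{-1}(Y)$ and its complement in $W_i$. This has two consequences.
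\begin{itemize}
\item If $w(Y)\leq S$, then at least $\delta w(Y)$ edges of $H_i$ leave $Y$.
\item $H_i$ is $3$-edge-connected. Otherwise we would get a cut of $W_i$ with at most two edges, both sides of which meet $Q_i$. As $\delta S>2$, one side has at most $S$ vertices. Its connected components are appendages, so it cannot meet $Q_i$.
\end{itemize}

Choose $\sigma_i\in[\delta/256,\delta/128]$ with $\sigma_i|W_i|\in\mathbb Z$, which is possible since $\delta|W_i|/256>2(t+k)$. Let $\mu=\sigma_iw$ on each $Q_i$, and $\mu=0$ elsewhere. Then $\mu\leq k$ and $\mu(V)\geq\delta|W|/256>t$. Apply Lemma~\ref{lem:flow} to each $H_i$. Give every edge of a representing path the same two weights, in the same direction, as the edge of $H_i$ which it represents. Each interior vertex of the path then receives total weight one. Give all other edges of $G$ the weights $0$ and $1$. We obtain $\xi$ with $A=D_\xi-\mu$ integer valued.

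Finally let $\mu(X)\leq t+k=\delta S/256$. Then $w(X\cap Q_i)\leq S$ for all $i$. Every edge of $H_i$ leaving $X\cap Q_i$ provides an edge of $\partial X$ with both weights at least $1/64$. By~\eqref{eq:orient},
\[\chi_{D_\xi}(X)\geq\frac{\delta}{64}\sum_iw(X\cap Q_i)\geq2\mu(X),\]
that is, $\chi_A(X)\geq\mu(X)$.
\end{proof}

\section{Short Cycles and the Number of Reduced Divisors}\label{sec:cycles}

The aim of this section is the following alternative. Put $\sigma=(64k)^{-2}$.

\begin{proposition}\label{prop:alt}
There is $C=C(k)\geq1$ such that, for every $G\in\G_k$ of genus $g\geq6$ and every integer $t\geq2$, at least one of the following holds.
\begin{itemize}
\item[(i)] $G$ has a divisor of degree $g-1$ and rank at least $\lfloor g/(3t^C\log n)\rfloor$.
\item[(ii)] $G$ has a $t$-robust pair with $\mu(V)\geq\sigma g$.
\end{itemize}
\end{proposition}

Case (i) comes from a random divisor class.

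\begin{lemma}\label{lem:random}
Suppose that $G$ has $c$ vertex-disjoint cycles of length at most $\ell$. If the integer $b\geq0$ satisfies $2b\log n<c\,2^{-k\ell}$, then $G$ has a divisor of degree $g-1$ and rank at least $b$.
\end{lemma}

\begin{proof}
Order the edges, and call a cycle with its smallest edge removed a broken circuit. The number of classes of degree $g-1$ is the number of spanning trees. The non-effective ones correspond to the reduced divisors with $g$ chips outside a base vertex~\cite{BN}. By Merino's theorem~\cite{Me}, their number is the value of the Tutte polynomial at $(1,0)$, that is, the number of spanning trees containing no broken circuit.

Let $\gamma_1,\dots,\gamma_c$ be the cycles and $\gamma'_1,\dots,\gamma'_c$ their broken circuits. Let $\mathcal T_i$ be the set of spanning trees containing none of $\gamma'_1,\dots,\gamma'_i$. Take $\tau\in\mathcal T_{i-1}$. The path $\gamma'_i$ and the edges of $\tau$ with no end on $\gamma_i$ form a forest. Extend it to a spanning tree $\tau'\subseteq\tau\cup\gamma'_i$. Then $\tau'\in\mathcal T_{i-1}\setminus\mathcal T_i$, and $\tau'$ differs from $\tau$ only among the at most $k\ell$ edges meeting $\gamma_i$. Hence $|\mathcal T_i|\leq(1-2^{-k\ell})|\mathcal T_{i-1}|$. So the proportion of non-effective classes in degree $g-1$ is at most $\exp(-c\,2^{-k\ell})$.

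Every non-effective class can be enlarged, by adding an effective divisor, to a non-effective class of degree $g-1$~\cite{BN}. Thus, if $\deg(D)=g-1$ and $\rk(D)<b$, then $D-E+F$ is a non-effective class for some effective $E,F$ of degree $b$. There are at most $n^{2b}$ pairs $(E,F)$. The proportion of classes of rank less than $b$ is therefore at most $n^{2b}\exp(-c\,2^{-k\ell})<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Apply Lemma~\ref{lem:decomp} with $\delta=1/(8k)$ and $S=256(t+k)/\delta$. At most $g/4$ edges join different blocks. Let $W$ be the union of the expanding blocks. If $|W|>g/(2k)$, Proposition~\ref{prop:exp} gives (ii).

Otherwise $e(W)\leq g/4$, and the sum of $e(X)-|X|$ over the other blocks $X$ is at least $g/2-1\geq g/3$. The blocks with $e(X)-|X|<|X|/(6k)$ contribute at most $g/6$ to this sum, and no block contributes more than $kS$. So at least $g/(6kS)$ blocks have at most $2S$ vertices and average valence at least $2+1/(3k)$. By the Moore bound~\cite{AHL}, a graph with $m$ vertices and average valence $\alpha>2$ has a cycle of length at most $2+2\log m/\log(\alpha-1)$. We obtain $c\geq g/(6kS)$ disjoint cycles of length at most $\ell=O_k(\log t)$. Hence $c\,2^{-k\ell}\geq g/t^C$ for a suitable $C=C(k)$, and Lemma~\ref{lem:random} gives (i).
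\end{proof}

\section{Choosing the Base}\label{sec:choice}

A $t$-robust pair saves a number of chips proportional to $g$, but it only guarantees rank $t$. To reach a rank $r$ much larger than $t$, we use the saving on just one of many disjoint sets $P_1,\dots,P_N$. Given $E$, we select a set $P_j$ containing at most $t$ chips of $E$, and take it as the base. This requires a divisor with a good representative for each $j$, and a supply of chips at the places where $E$ draws on $P_j$.

\subsection{One divisor for many bases}

\begin{proposition}\label{prop:glue}
Let $V=P_0\sqcup\dots\sqcup P_N$, and let $B\subseteq V$ contain both ends of every edge joining two different parts. Let $T_0,\dots,T_N$ be real divisors of the same degree $d$, with $T_j$ integer valued on $P_j$. Then there are a divisor $L$ with $\deg(L)\leq d+|B|$ and functions $u_j:V\to\mathbb R$, integer valued on $P_j$, such that $L+\Delta u_j\geq T_j$ for all $j$.
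\end{proposition}

\begin{proof}
Choose real functions $\phi_j$ with $T_j=T_0+\Delta\phi_j$. Let $\psi$ be the function which on each $P_j$ is the fractional part of $\phi_j$. Then $u_j=\phi_j-\psi$ is integer valued on $P_j$, and
\[T_0+\Delta\psi=T_j-\Delta u_j\qquad\text{for all }j.\]
All the neighbors of a vertex of $P_j\setminus B$ lie in $P_j$, so the right hand side is an integer at that vertex. Thus $T_0+\Delta\psi$ is integer valued outside $B$. Let $L$ be obtained by rounding up its coefficients.
\end{proof}

\subsection{Subtracting an effective divisor}
Let $\emptyset\neq P\subsetneq V$. For $x\notin P$, let $h_x$ be the function which vanishes on $P$ and satisfies $\Delta h_x=(x)$ outside $P$. By the maximum principle $h_x\geq0$, so
\[\Delta h_x=(x)-\omega_x,\]
where $\omega_x$, the harmonic measure, is a probability measure on the vertices of $P$ having a neighbor outside $P$. For $x\in P$ put $h_x=0$ and $\omega_x=0$. Define $h_E$ and $\omega_E$ for a divisor $E$ by linearity.

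\begin{proposition}\label{prop:piece}
Let $(\xi,\mu)$ be $t$-robust, $A=D_\xi-\mu$, $0<s\leq1$, and
\[\Lambda=4k(t+1)+(k^2/s)\log n.\]
Let $B_P\subseteq P$ contain all vertices of $P$ with a neighbor outside $P$, and let $R$ be an effective divisor supported on $B_P$. Suppose that a divisor $L$ and a real function $u$, integer valued on $P$, satisfy
\[L+\Delta u\geq A+R\ \text{ on }P,\qquad L+\Delta u\geq D_\xi+s\ \text{ on }V\setminus P.\]
If $E$ is effective, $E(P)\leq t$, and $R\geq\omega_E+\Lambda$ on $B_P$, then $L-E$ is equivalent to an effective divisor.
\end{proposition}

\begin{proof}
Let $E'$ be the restriction of $E$ to $P$. Write $\lfloor u+h_E\rfloor=u+h_E+\theta$, so that $-1<\theta\leq0$ and $\theta=0$ on $P$. Then $L-E$ is equivalent to the divisor
\[D=L-E+\Delta\lfloor u+h_E\rfloor=L+\Delta u-E'-\omega_E+\Delta\theta.\]
On $P$ we have $\Delta\theta\geq0$. Hence $D\geq A-E'$ on $P\setminus B_P$, and $D\geq A-E'+\Lambda$ on $B_P$.

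For $X\subseteq V\setminus P$ we have $\Delta\theta(X)\geq-|\partial X|$, so~\eqref{eq:orient} gives $\chi_D(X)\geq s|X|-|\partial X|$. Starting from $D$, borrow in $V\setminus P$. By Lemma~\ref{lem:smooth}, the final function $f_1$ is at most $1+(k/s)\log n$. Separately, starting from $A-E'$, borrow in $P\setminus B_P$. By Lemma~\ref{lem:robust}, the final function $f_2$ has differences at most $t+1$ along edges. We check that $D+\Delta f_1+\Delta f_2$ is effective.
\begin{itemize}
\item Outside $P$ we have $\Delta f_2=0$ and $D+\Delta f_1\geq0$.
\item On $P\setminus B_P$ we have $\Delta f_1=0$ and $D+\Delta f_2\geq A-E'+\Delta f_2\geq0$.
\item On $B_P$ we have $A\geq-1-k$ and $E'\leq t$, so the coefficient is at least
\[\Lambda-(1+k)-t-k\bigl(1+(k/s)\log n\bigr)-k(t+1)\geq0.\qedhere\]
\end{itemize}
\end{proof}

\subsection{Placing the supply}
If $\deg(E)=r$, then $\omega_E$ may be as large as $r$ at any given vertex of $B_P$, and we cannot afford $r$ chips on all of $B_P$. However, $\omega_E$ exceeds $r/K$ at fewer than $K$ vertices. The next lemma says that these vertices can be guessed in advance, correctly for a definite proportion of the bases and for all $E$ at once. The sampling step is an instance of Maurey's empirical method.

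\begin{lemma}\label{lem:guess}
Let $K\geq2$ be an integer, $p=(2K^2)^{-2K}$, and $N>32K^3p^{-2}\log n$. For $1\leq j\leq N$ and $x\in V$, let $\omega^j_x$ be a non-negative measure of mass at most one on a finite set $B_j$. There are sets $C_j\subseteq B_j$ with $|C_j|\leq|B_j|/K+2K$ such that, for every effective $E$ of degree $r\geq1$, at least $pN/4$ indices $j$ satisfy
\[\omega^j_E(v)\leq r/K\quad\text{for all }v\in B_j\setminus C_j.\]
\end{lemma}

\begin{proof}
Split $B_j$ into $2K^2$ classes, possibly empty, of size at most $|B_j|/(2K^2)+1$. Let $C_j$ be the union of $2K$ classes drawn uniformly at random with replacement, independently for all $j$. The bound on $|C_j|$ holds, and a given set of at most $2K$ elements of $B_j$ lies in $C_j$ with probability at least $p$.

Let $m=4K^3/p$. For $y=(y_1,\dots,y_m)\in V^m$ put
\[Z_j(y)=\Bigl\{v\in B_j\ :\ \frac1m\sum_{i=1}^m\omega^j_{y_i}(v)\geq\frac1{2K}\Bigr\}.\]
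This set has at most $2K$ elements. For a fixed $y$, Chernoff's inequality bounds by $\exp(-pN/8)$ the probability that fewer than $pN/2$ indices satisfy $Z_j(y)\subseteq C_j$. By hypothesis $n^m\exp(-pN/8)<1$. We can therefore fix the sets $C_j$ so that, for every $y$, at least $pN/2$ indices satisfy this inclusion.

Now let $E$ be given, and draw $y_1,\dots,y_m$ independently with distribution $E/r$. The average in the definition of $Z_j(y)$ has mean $\omega^j_E(v)/r$ and variance at most $1/(4m)$. By Chebyshev's inequality, an element with $\omega^j_E(v)>r/K$ lies outside $Z_j(y)$ with probability at most $K^2/m$. There are fewer than $K$ such elements, so $Z_j(y)$ misses one of them with probability at most $K^3/m=p/4$. Hence there is a $y$ for which this happens for at most $pN/4$ indices. Discarding these from the $pN/2$ indices above proves the lemma.
\end{proof}

\section{Proof of the Main Theorem and Applications}\label{sec:proof}

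\subsection{Proof of Theorem~\ref{thm:main}}
Let $C$ be given by Proposition~\ref{prop:alt}, and put
\[\varepsilon=\frac1{4C},\qquad\eta=\frac{\varepsilon}{10},\qquad t=\lfloor r^\varepsilon\rfloor,\qquad M=\sqrt{\log r}.\]
We look for a divisor of rank at least $r$ and degree at most $g-Mg/r$. Throughout, $g$ is large, and hence so is $r$. Implied constants depend only on $k$, and the terms $o(1)$ are uniform in $G$ and $r$. Note that $\log n\leq2\log g\leq2r^\eta$.

Suppose first that case (i) of Proposition~\ref{prop:alt} holds. As $t^C\leq r^{1/4}$, there is a divisor of degree $g-1$ and rank $b\geq g/\sqrt r$. We have $b-r\geq Mg/r$, and subtracting any $b-r$ chips gives the required divisor. So we may assume that $G$ has a $t$-robust pair $(\xi,\mu)$ with $\mu(V)\geq\sigma g$. Put $A=D_\xi-\mu$.

Apply Lemma~\ref{lem:decomp} with
\[\delta=\frac{c_1M}{r},\qquad S=\frac{256(r+k)}{\delta},\qquad\text{where }c_1=\frac{512k}{\sigma}.\]
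If the expanding blocks have at least $\sigma g/(2k)$ vertices in all, Proposition~\ref{prop:exp} gives an $r$-robust pair of mass at least $Mg/r$, and we conclude by Lemma~\ref{lem:robust}. So we may assume that they have fewer. Since $\mu\leq k$, the blocks with at most $2S$ vertices then have total $\mu$-mass at least $\sigma g/2$. Let $B$ be the set of ends of edges joining different blocks. We have
\[|B|\leq4\delta n\leq4c_1kMg/r.\]

\medskip
\noindent\emph{Parameters.} Put
\[K=\Bigl\lceil\frac{1280\,c_1kM}{\sigma}\Bigr\rceil,\quad p=(2K^2)^{-2K},\quad N=\Bigl\lceil\frac{4r}{pt}\Bigr\rceil,\quad\beta=\frac{\sigma g}{8N},\quad s=\frac{\beta}{4n},\]
and let $\Lambda$ be as in Proposition~\ref{prop:piece}. Since $K=O(\sqrt{\log r})$, we have $p=r^{-o(1)}$. Thus $N=r^{1-\varepsilon+o(1)}$, and the hypothesis of Lemma~\ref{lem:guess} holds. From $g\leq kn$ and $n\leq kg$ we get $s\leq1$ and $1/s=O(N)$. Therefore $\Lambda=O(r^\varepsilon+r^{1-\varepsilon+\eta+o(1)})$. Moreover $S=O(r^2)$, and $Nr^2=o(g)$ because $(3-\varepsilon)(1/3+\eta)<1$. Consequently
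\begin{equation}\label{eq:par}
\Lambda\leq r/K,\qquad2kS\leq\beta,\qquad4Kr\leq\beta/8,\qquad|B|+Mg/r\leq\beta/2.
\end{equation}

\medskip
\noindent\emph{The bases.} Each block with at most $2S$ vertices has mass at most $2kS\leq\beta$, and these blocks have total mass at least $4N\beta$. Collecting them greedily, we form $2N$ disjoint unions of blocks, each of mass between $\beta$ and $2\beta$. Let $P_1,\dots,P_N$ be the $N$ unions with the fewest vertices in $B$, and let $P_0$ be the rest of $V$. For $1\leq j\leq N$, with $B_j=B\cap P_j$, we have
\[\mu(P_j)\geq\beta,\qquad|B_j|\leq|B|/N.\]
Apply Lemma~\ref{lem:guess} to the harmonic measures $\omega^j_x$ of the sets $P_j$. Let $R_j$ have coefficient $2r$ on $C_j$, coefficient $\lceil2r/K\rceil\leq3r/K$ on $B_j\setminus C_j$, and zero elsewhere. By the choice of $K$ and by~\eqref{eq:par},
\[\deg(R_j)\leq\frac{5r|B_j|}{K}+4Kr\leq\frac{20c_1kMg}{KN}+\frac\beta8\leq\frac\beta4.\]

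\medskip
\noindent\emph{The divisor.} Let $d=\lceil g-1-\beta/2\rceil$, and let $T_0$ be any divisor of degree $d$. For $1\leq j\leq N$ define
\[T_j=A+R_j\ \text{ on }P_j,\qquad T_j=D_\xi+s_j\ \text{ on }V\setminus P_j,\]
where the constant $s_j$ is determined by $\deg(T_j)=d$. With $s$ in place of $s_j$ the degree would be at most $g-1-\beta+\beta/4+sn\leq d$, so $s_j\geq s$. Proposition~\ref{prop:glue} gives a divisor $L$ and functions $u_j$, and by~\eqref{eq:par},
\[\deg(L)\leq g-\beta/2+|B|\leq g-Mg/r.\]

\medskip
\noindent\emph{The rank.} Let $E$ be effective of degree $r$. At least $pN/4\geq r/t$ indices $j\geq1$ satisfy the conclusion of Lemma~\ref{lem:guess}, while fewer than $r/t$ indices have $E(P_j)>t$. Choose $j$ satisfying that conclusion and with $E(P_j)\leq t$. Then $\omega^j_E\leq r$ on $C_j$ and $\omega^j_E\leq r/K$ on $B_j\setminus C_j$. As $\Lambda\leq r/K$, we get $R_j\geq\omega^j_E+\Lambda$ on $B_j$. By Proposition~\ref{prop:piece}, applied to $P_j$ and $u_j$, the divisor $L-E$ is equivalent to an effective divisor. Hence $\rk(L)\geq r$. \qed

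\subsection{The conjectures}

\begin{proof}[Proof of Corollary~\ref{cor:baker}]
If $\rho(g,r,d)\geq0$, then $d\geq g-g/r$. Add an effective divisor to the one given by Theorem~\ref{thm:main} to reach degree $d$. This does not lower the rank.
\end{proof}

On a graph with loops, the rank of a divisor is computed after inserting a vertex in each loop. The proof below also covers the convention in which loops are ignored.

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
We have $(r+1)(g-d+r)>2g$, so $\rho<-g$. Let $G'$ be obtained from the given trivalent graph by deleting its loops. It has $2g-2$ vertices and genus $g'\leq g$. We claim that $G'$ has a divisor $D$ of degree $d$ and rank at least $2r$. If $g'<g/2$, any divisor of degree $d$ will do, by Riemann--Roch. Otherwise $G'\in\G_4$, and Theorem~\ref{thm:main} applies to $G'$ with rank $2r$. It gives a divisor of degree at most
\[g'-\frac{g'\sqrt{\log2r}}{2r}\leq g-\frac{g\sqrt{\log2r}}{4r}\leq g-\frac{2g}{r},\]
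and the claim follows by adding chips.

Now insert a vertex in each loop of the original graph. If $v'$ is inserted in a loop at $v$, then $2(v)-(v')$ is equivalent to $(v')$. Given an effective $E$ of degree $r$, replace each chip at such a vertex $v'$ by two chips at $v$. This gives an effective divisor $E_0$ on $G'$ of degree at most $2r$, and $E_0-E$ is equivalent to an effective divisor. So is $D-E_0$, because a function on $G'$ can be extended by a constant on each loop. Hence $D$ has rank at least $r$.
\end{proof}

\end{document}
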